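\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\adj}{adj}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\shi}{\mathcal{S}}
\newcommand{\bH}{\mathbf{H}}

\title[A hierarchy of linearisable recurrences]
{A hierarchy of linearisable determinantal recurrences with the Laurent property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11B37 (primary), 13F60, 39A36 (secondary)}

\begin{document}

\begin{abstract}
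Hone and Ward found a family of nonlinear recurrences, outside the scope of cluster algebras, whose iterates are Laurent polynomials and satisfy linear relations. We show that this family is the rank one level of an infinite hierarchy. For every rank $g$ we give determinantal recurrences with $g+1$ free parameters, and prove that they are equivalent to inhomogeneous self-adjoint linear equations of order $2g$ with periodic coefficients and prescribed Wronskians. This yields the Laurent property, together with a constant-coefficient linear relation given by a Floquet determinant. We also evaluate a conserved determinant of size $2g+1$ as a Pfaffian, which for $g=1$ proves a conjecture of Hone and Ward.
\end{abstract}

\maketitle

\section{Introduction}

A rational recurrence has the Laurent property if the only denominators in its iterates are monomials in the initial variables \cite{fz,gale}. It is called linearisable if the iterates also obey a linear recurrence whose coefficients are first integrals. The basic example with both features is
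\begin{equation}\label{affa}
x_{n+p+q}x_n=x_{n+p}x_{n+q}+1,
\end{equation}
which comes from a cluster algebra of affine type $A$ \cite{fordyhone,fordymarsh}. Linear relations hold in the other affine types as well \cite{assem,keller}.

Hone and Ward \cite{hw} showed that the same behaviour occurs beyond cluster algebras. They studied the recurrences
\begin{equation}\label{hwrec}
x_{n+p+1}x_n=x_{n+p}x_{n+1}+a\sum_{i=1}^{p}x_{n+i},
\end{equation}
deduced the Laurent property from the Laurent phenomenon (LP) algebras of Lam and Pylyavskyy \cite{lp}, and proved that
\begin{equation}\label{hwlin}
x_{n+2}-J_nx_{n+1}+x_n+a=0,\qquad x_{n+3p}-K(x_{n+2p}-x_{n+p})-x_n=0,
\end{equation}
where $J_n$ has period $p$ and $K$ is a first integral. They found two more first integrals, namely $\mu=\det(x_{n+i+jp})_{0\le i,j\le 2}$ and the quantity $\tilde K$ defined by
\begin{equation}\label{hwK}
\sum_{i=0}^{p-1}\big(x_{n+2p+i}-(K-1)x_{n+p+i}+x_{n+i}\big)+a\tilde K=0.
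\end{equation}
After checking the cases $2\le p\le5$, they conjectured that $\mu=a^3\tilde K$ for all $p$.

Alman, Cuenca and Huang \cite{ach} found (\ref{hwrec}) independently, with an extra additive constant. The most general version that we know of is due to Hone and Pallister \cite{hp}. They extended the total difference of (\ref{hwrec}) to the lattice equation
\begin{equation}\label{hplat}
(x_{i+1,j+1}+x_{i-1,j+1}+a)\,x_{i,j}=(x_{i+1,j}+x_{i-1,j}+a)\,x_{i,j+1},
\end{equation}
and proved the Laurent property and linearisability for it and for its travelling wave reductions. There are parallel results for the Heideman--Hogan recurrences and their extensions \cite{hh,hp,hw2,kkmt}.

All of these equations are built from $2\times2$ determinants. Determinants of any size occur in Q-systems and T-systems, where linear relations are also known \cite{dt,dk,pyl}. There the largest determinant is required to be constant, or to equal a smaller one, as in the discrete Toda lattices of the $C$ series \cite{hab,smirnov}. The purpose of this paper is to extend the linear term in (\ref{hwrec}) to determinants of every size.

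Fix an integer $g\ge1$, which we call the rank, and coprime positive integers $p,q$, and let $N=p+q$. Given a sequence $(y_n)$, put
\[
x_n=y_n+\dots+y_{n+q-1},\qquad s_n=y_{n+q}+\dots+y_{n+q+p-1},
\]
so that $x_n=y_n$ when $q=1$, and define
\[
\tau_{k,n}=\det(x_{n+iq+jp})_{0\le i,j<k},\qquad \sigma_n=\det(s_{n+iq+jp})_{0\le i,j<g},
\]
where $i$ labels rows and an empty determinant is $1$. Let $M_n^{kl}$ be the minor of $\tau_{g+1,n}$ obtained by deleting rows $0$ and $g$ and columns $k$ and $l$. Our recurrences are
\begin{equation}\label{rec}
\tau_{g+1,n}=a\,\sigma_n+\sum_{0\le k<l\le g}b_{l-k}\,M_n^{kl},
\end{equation}
with free parameters $a$ and $\mathbf b=(b_1,\dots,b_g)$. For $g=1$ this reads
\[
x_{n+p+q}x_n=x_{n+p}x_{n+q}+as_n+b_1,
\]
which contains both (\ref{affa}) and (\ref{hwrec}). For $q=1$ and $\mathbf b=0$ it is
\begin{equation}\label{pure}
\det\big(x_{n+i+jp}\big)_{0\le i,j\le g}=a\,\det\Big(\sum_{m=1}^{p}x_{n+m+i+jp}\Big)_{0\le i,j<g}.
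\end{equation}
We prove the following for every $g$.
\begin{enumerate}
\item The only denominators in the iterates of (\ref{rec}) are monomials in $\tau_{g,0},\dots,\tau_{g,N-1}$. Hence the Laurent property holds in the variables $\tau_{k,n}$ (Theorem \ref{laurent}).
\item The sequence $(x_n)$ satisfies an inhomogeneous self-adjoint linear equation of order $2g$ in steps of $q$, with coefficients of period $p$. With $g$ Wronskian conditions, this equation is equivalent to (\ref{rec}) (Theorems \ref{latthm} and \ref{perthm}).
\item It satisfies an explicit homogeneous relation of order $2gpq+p$ with constant coefficients (Theorem \ref{constthm}). For $q=1$ and generic parameters this order is minimal (Proposition \ref{minimal}).
\item For $q=1$ the determinant $\tau_{2g+1,n}$ is a first integral, given by a Pfaffian. For (\ref{pure}) it equals $a^{2g+1}\tilde K^g$, so the conjecture of Hone and Ward is true (Theorem \ref{muthm} and Corollary \ref{conj}).
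\end{enumerate}

For $g=1$, the Laurent property and the linear relations are essentially contained in \cite{ach,hp,hw}. For $g\ge2$, the choice $a=b_1=\dots=b_{g-1}=0$ gives the $C$ series condition mentioned above, and (\ref{rec}) is a deformation of it with $g$ further parameters. To our knowledge this deformation is new, and the conjecture has not been proved before.

Our tools are classical: the Desnanot--Jacobi identity, Lagrange's identity for a self-adjoint operator, and Floquet theory. The link between homogeneous self-adjoint difference equations and sequences of vectors with isotropic consecutive terms appears in work of Conley and Ovsienko \cite{co}. What is added here is a direct construction of the operator from the nonlinear equation. It allows for an inhomogeneous term and arbitrary Wronskians, and it keeps track of denominators.

\subsection{Outline of the paper}
Section 2 rewrites (\ref{rec}) as a system of exchange relations and states the Laurent property. In section 3 we linearise a lattice version of (\ref{rec}), and deduce the relation with periodic coefficients and the Laurent property. Section 4 treats the relation with constant coefficients, the conserved determinant and minimality. Some open questions are collected in section 5.

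\section{Exchange relations and the Laurent property}

The recurrence (\ref{rec}) has order $D=gN+q-1$ in the sequence $(y_n)$. We treat the parameters and initial values as indeterminates, and work in the field $\F=\Q(a,\mathbf b,y_0,\dots,y_{D-1})$. Write $F_n$ for the right-hand side of (\ref{rec}). It is a polynomial of degree at most $g$ in $y_{n+q},\dots,y_{n+gN-1}$.

The Desnanot--Jacobi identity gives
\begin{equation}\label{dj}
\tau_{k,n+N}\,\tau_{k,n}=\tau_{k,n+p}\,\tau_{k,n+q}+\tau_{k+1,n}\,\tau_{k-1,n+N},
\end{equation}
and expansion along the last row gives
\begin{equation}\label{corner}
\tau_{k+1,n}=\tau_{k,n}\,x_{n+kN}+(\text{a polynomial in }x_n,\dots,x_{n+kN-1}).
\end{equation}
By induction from (\ref{corner}), each $\tau_{k,n}$ is a non-zero polynomial in the $y_m$.

\begin{lemma}\label{bir}
The recurrence (\ref{rec}) defines a birational map
\[
\varphi:(y_0,\dots,y_{D-1})\mapsto(y_1,\dots,y_D),
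\]
and hence a sequence $(y_n)_{n\in\Z}$ in $\F$. For this sequence, $\tau_{g,n}\ne0$ for all $n$.
\end{lemma}

\begin{proof}
Take $n=0$ in (\ref{rec}). The variable $y_D$ occurs linearly with coefficient $\tau_{g,0}\neq0$, so the equation determines $y_D\in\F$. Then (\ref{dj}) becomes
\[
\tau_{g,N}\,\tau_{g,0}=\tau_{g,p}\,\tau_{g,q}+F_0\,\tau_{g-1,N}.
\]
The right-hand side is a polynomial in $y_1,\dots,y_{D-1}$. Its first term is non-zero of degree $2g$ and its second has smaller degree, so $\tau_{g,N}\ne0$. Since $y_0$ occurs linearly in (\ref{rec}) with coefficient $\tau_{g,N}$, it is a rational function of $y_1,\dots,y_D$. Thus $\varphi^*$ is an automorphism of $\F$, and $\tau_{g,n}=(\varphi^*)^n\tau_{g,0}\ne0$.
\end{proof}

Introduce the rings
\begin{align*}
\cR&=\Z[a,\mathbf b,y_0,\dots,y_{D-1}]\,[\tau_{g,0}^{-1},\dots,\tau_{g,N-1}^{-1}],\\
\cL&=\Z[a,\mathbf b,y_0,\dots,y_{q-2}]\,[\tau_{k,n}^{\pm1}:1\le k\le g,\ 0\le n<N].
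\end{align*}
Using (\ref{corner}) for $k=1,\dots,g-1$ in turn, we see that $x_0,\dots,x_{gN-1}\in\cL$. Therefore $y_0,\dots,y_{D-1}\in\cL$, and $\cR\subset\cL$. In particular, the $D$ variables $y_m$ and $\tau_{k,n}$ in the definition of $\cL$ are another system of coordinates for $\varphi$. In these coordinates the dynamics is given by the exchange relations (\ref{dj}) for $1\le k\le g$, closed by the boundary conditions
\[
\tau_{0,n}=1,\qquad \tau_{g+1,n}=F_n.
\]
When $q=1$ no variables $y_m$ are needed.

\begin{theorem}\label{laurent}
For all $n\in\Z$ we have $y_n\in\cR$. Consequently $\tau_{k,n}\in\cL$ for all $k$ and $n$.
\end{theorem}

The proof is given in the next section. For $g=q=1$ the ring $\cR$ is $\Z[a,b_1,x_0^{\pm1},\dots,x_p^{\pm1}]$, so this is the usual Laurent property. In general the theorem shows that integer sequences result from setting the initial $\tau_{k,n}$ equal to $1$ and giving integer values to the remaining variables.

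\begin{example}\label{ex1}
For $g=2$ and $q=1$ the recurrence is
\[
\begin{vmatrix}
x_n&x_{n+p}&x_{n+2p}\\ x_{n+1}&x_{n+p+1}&x_{n+2p+1}\\ x_{n+2}&x_{n+p+2}&x_{n+2p+2}
\end{vmatrix}
=a\begin{vmatrix}s_n&s_{n+p}\\ s_{n+1}&s_{n+p+1}\end{vmatrix}
+b_1(x_{n+1}+x_{n+2p+1})+b_2x_{n+p+1}.
\]
With $p=2$, $\mathbf b=0$ and $t_n=\tau_{2,n}$, the exchange relations are
\begin{align*}
x_{n+3}x_n&=x_{n+2}x_{n+1}+t_n,\\
t_{n+3}t_n&=t_{n+2}t_{n+1}+ax_{n+3}\big(t_{n+1}+t_{n+2}+x_{n+1}x_{n+5}-x_{n+3}^2\big).
\end{align*}
Taking $a=1$ and $x_n=t_n=1$ for $n=0,1,2$ produces
\[
(x_n)=1,1,1,2,3,7,16,60,394,2426,\dots,\qquad (t_n)=1,1,1,11,68,1798,15176,\dots.
\]
\end{example}

\section{Linearisability}

In \cite{hw} the linear relations are deduced from a conserved determinant. We proceed in the opposite order, and begin by constructing the linear operator. It is convenient to do this on the lattice $\Z^2$.

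Let $(u_{i,j})$ be an array with entries in a field, and put
\[
x_{i,j}=u_{i,j}-u_{i-1,j},\qquad s_{i,j}=u_{i,j+1}-u_{i,j}.
\]
We call the array \emph{non-degenerate} if every $g\times g$ minor of $(x_{i,j})$ on consecutive rows and consecutive columns is non-zero. Consider the lattice equation
\begin{equation}\label{lat}
\det(x_{i+h,j+l})_{0\le h,l\le g}=a\det(s_{i+h,j+l})_{0\le h,l<g}+\sum_{0\le k<l\le g}b_{l-k}M^{kl}_{i,j},
\end{equation}
where $M^{kl}_{i,j}$ is the minor of the determinant on the left with rows $0,g$ and columns $k,l$ deleted. For $g=1$, the difference of (\ref{lat}) in the $i$ direction is (\ref{hplat}).

Fix $j$, and let $e_0,\dots,e_g$ be a basis of a vector space, corresponding to the columns $j,\dots,j+g$. Define
\[
\xi_i=\sum_{l}x_{i,j+l}\,e_l,\qquad \eta_i=\sum_l u_{i,j+l}\,e_l,\qquad e=\sum_l e_l.
\]
We write $\xi_{[i,m]}=\xi_i\wedge\dots\wedge\xi_m$, the empty product being $1$. Set $w_k=(-1)^{k-1}b_k$ for $1\le k\le g$, and
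\begin{equation}\label{theta}
\Theta_i=\sum_{k<l}w_{l-k}\,e_k\wedge e_l+a\,e\wedge\eta_i,
\qquad\text{so that}\qquad \Theta_i-\Theta_{i-1}=a\,e\wedge\xi_i.
\end{equation}

\begin{lemma}\label{wedge}
Equation (\ref{lat}) at the site $(i,j)$ is equivalent to
\[
\xi_{[i,i+g]}=\Theta_i\wedge\xi_{[i+1,i+g-1]}.
\]
\end{lemma}

\begin{proof}
Compare coefficients of $e_0\wedge\dots\wedge e_g$. On the left we get the left-hand side of (\ref{lat}). The coefficient in $e_k\wedge e_l\wedge\xi_{[i+1,i+g-1]}$ is $(-1)^{l-k-1}M^{kl}_{i,j}$, which accounts for the terms in $\mathbf b$. Since $\xi_m=\eta_m-\eta_{m-1}$, we have
\[
e\wedge\eta_i\wedge\xi_{[i+1,i+g-1]}=e\wedge\eta_i\wedge\eta_{i+1}\wedge\dots\wedge\eta_{i+g-1}.
\]
The corresponding determinant has a first row of ones. Subtracting from each column the one before it reduces this determinant to $\det(s_{i+h,j+l})_{0\le h,l<g}$.
\end{proof}

For a symmetric band matrix $H=(H_{im})_{i,m\in\Z}$, put
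\[
\Omega_i=\sum_{h\le i<m}H_{hm}\,\xi_m\wedge\xi_h.
\]
Passing from $i-1$ to $i$ adds the terms with $h=i$ and removes those with $m=i$, which gives Lagrange's identity
\begin{equation}\label{lagr}
\Omega_i-\Omega_{i-1}=\Big(\sum_m H_{im}\xi_m\Big)\wedge\xi_i.
\end{equation}
We also use the following observation, valid for $d\geq 1$.
\begin{itemize}
\item[$(*)$] Multiplication by $\xi_{[i+1,i+d-1]}$ kills every term of $\Omega_i$ with $m-h\le d$, except for the term with $(h,m)=(i,i+d)$.
\end{itemize}

Say that $H$ is \emph{admissible} if it is symmetric, $H_{im}=0$ for $|m-i|>g$, and $H_{i,i+g}=(-1)^g$ for all $i$. In that case $(*)$ with $d=g$ gives $\Omega_i\wedge\xi_{[i+1,i+g-1]}=\xi_{[i,i+g]}$. By Lemma \ref{wedge}, for any admissible $H$ equation (\ref{lat}) is therefore equivalent to
\begin{equation}\label{equiv}
(\Theta_i-\Omega_i)\wedge\xi_{[i+1,i+g-1]}=0.
\end{equation}
Our aim is to choose $H$ so that
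\begin{equation}\label{aim}
\sum_m H_{im}\xi_m=ae\qquad\text{and}\qquad\Omega_i=\Theta_i\qquad\text{for all }i.
\end{equation}
As $j$ varies, the components of (\ref{aim}) are the linear equations
\begin{equation}\label{Hx}
\sum_m H_{im}\,x_{m,j}=a
\end{equation}
and the Wronskian conditions
\begin{equation}\label{wr}
\sum_{h\le i<m}H_{hm}\big(x_{m,j}x_{h,j+k}-x_{h,j}x_{m,j+k}\big)=w_k+a(u_{i,j+k}-u_{i,j}),\qquad 1\le k\le g.
\end{equation}

\begin{lemma}\label{uniq}
Fix $g$ consecutive columns of a non-degenerate array. At most one admissible $H$ satisfies all those equations (\ref{Hx}) and (\ref{wr}) that involve only these columns.
\end{lemma}

\begin{proof}
Project all vectors onto the chosen columns. Any $g$ consecutive $\xi_i$ remain linearly independent. Suppose that $H\neq H'$ are two solutions, and let $d<g$ be maximal such that $H_{i,i+d}\ne H'_{i,i+d}$ for some $i$. If $d\ge1$, then $(*)$ gives
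\[
0=(\Omega_i-\Omega'_i)\wedge\xi_{[i+1,i+d-1]}=\pm(H_{i,i+d}-H'_{i,i+d})\,\xi_{[i,i+d]}.
\]
If $d=0$, then (\ref{Hx}) gives $(H_{ii}-H'_{ii})\xi_i=0$. Both cases are impossible.
\end{proof}

\begin{theorem}\label{latthm}
A non-degenerate array satisfies (\ref{lat}) at every site if and only if there is an admissible matrix $H$, independent of $j$, such that (\ref{Hx}) and (\ref{wr}) hold for all $i$ and $j$. This matrix is unique.
\end{theorem}

\begin{proof}
If $H$ exists then (\ref{equiv}) holds, and hence so does (\ref{lat}). Conversely, assume (\ref{lat}) and fix $j$. We construct the diagonals of $H$ from the outside in.

Suppose that the entries with $|m-i|>d$ have been defined. Let $\Omega_i^{(d)}$ be the part of $\Omega_i$ formed from these entries, and put $\Theta_i^{(d)}=\Theta_i-\Omega_i^{(d)}$. By (\ref{theta}) and (\ref{lagr}),
\begin{equation}\label{step}
\Theta_i^{(d)}-\Theta_{i-1}^{(d)}=\Big(ae-\sum_{|m-i|>d}H_{im}\xi_m\Big)\wedge\xi_i.
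\end{equation}
The inductive hypothesis is
\begin{equation}\label{Ed}
\Theta_i^{(d)}\wedge\xi_{[i+1,i+d]}=0\qquad\text{for all }i.
\end{equation}
For $d=g-1$ this is (\ref{equiv}).

Assume (\ref{Ed}) for some $d$ with $1\le d\le g-1$, and let $\alpha=\Theta_i^{(d)}\wedge\xi_{[i+1,i+d-1]}$. Clearly $\alpha\wedge\xi_m=0$ for $i<m<i+d$, and (\ref{Ed}) gives the same for $m=i+d$. By (\ref{step}), followed by (\ref{Ed}) at $i-1$,
\[
\Theta_i^{(d)}\wedge\xi_{[i,i+d-1]}=\Theta_{i-1}^{(d)}\wedge\xi_{[i,i+d-1]}=0,
\]
so $\alpha\wedge\xi_i=0$ as well. Thus the $(d+1)$-vector $\alpha$ is annihilated by the $d+1$ independent vectors $\xi_i,\dots,\xi_{i+d}$, and it must be a multiple of their product. Define $H_{i,i+d}=H_{i+d,i}$ by
\[
\alpha=H_{i,i+d}\;\xi_{i+d}\wedge\xi_i\wedge\xi_{[i+1,i+d-1]}.
\]
By $(*)$, this choice gives (\ref{Ed}) with $d-1$ in place of $d$.

At $d=0$ we reach $\Theta_i^{(0)}=0$, that is $\Omega_i=\Theta_i$. Now (\ref{step}) shows that $ae-\sum_{m\ne i}H_{im}\xi_m$ is a multiple of the non-zero vector $\xi_i$, and we take $H_{ii}$ to be the multiplier. This proves (\ref{aim}) for the given $j$.

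The matrices constructed for $j$ and for $j+1$ satisfy the same equations on the $g$ columns $j+1,\dots,j+g$, so they coincide by Lemma \ref{uniq}. The same lemma gives uniqueness.
\end{proof}

We now return to the sequence $(y_n)$ of Lemma \ref{bir}. Define $(u_n)$ by $u_{-q}=0$ and $u_n-u_{n-1}=y_{n+q-1}$. Then $x_n=u_n-u_{n-q}$ and $s_n=u_{n+p}-u_n$. Call $iq+jp$ the \emph{weight} of the site $(i,j)$; every integer is a weight, because $p$ and $q$ are coprime. For the array $u_{i,j}=u_{iq+jp}$, equation (\ref{lat}) at a site of weight $n$ is exactly (\ref{rec}). This array is non-degenerate by Lemma \ref{bir}. From now on $H$ denotes the matrix that Theorem \ref{latthm} attaches to it.

\begin{theorem}\label{perthm}
The iterates of (\ref{rec}) satisfy
\begin{equation}\label{per}
J^{(0)}_nx_n+\sum_{d=1}^{g}\Big(J^{(d)}_nx_{n+dq}+J^{(d)}_{n-dq}\,x_{n-dq}\Big)=a,
\end{equation}
where $J^{(g)}_n=(-1)^g$, $J^{(d)}_{n+p}=J^{(d)}_n$ and $\varphi^*J^{(d)}_n=J^{(d)}_{n+1}$.
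\end{theorem}

\begin{proof}
Since $u_{i+p,j}=u_{i,j+q}$, the matrix $(H_{i+p,m+p})$ also satisfies (\ref{Hx}) and (\ref{wr}). By uniqueness $H_{i+p,m+p}=H_{im}$. So we may define $J^{(d)}_n=H_{i,i+d}$ whenever $n\equiv iq\pmod p$, and then (\ref{Hx}) becomes (\ref{per}). If $(i_0,j_0)$ has weight $1$, then $\varphi^*$ translates the array by $(i_0,j_0)$, up to an irrelevant additive constant. By uniqueness again, $\varphi^*H_{im}=H_{i+i_0,m+i_0}$.
\end{proof}

For $g=q=1$ this is the first relation in (\ref{hwlin}), with $J^{(0)}_{n+1}=J_n$.

It remains to control the denominators. The entries of $H$ depend on more iterates than the initial ones, so the proof alternates between finding further iterates and finding further diagonals.

\begin{proof}[Proof of Theorem \ref{laurent}]
Note that if $x_0,\dots,x_n\in\cR$ then $u_0,\dots,u_n\in\cR$. We prove the following statement by induction on $t=0,\dots,g$.
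\begin{itemize}
\item[$(P_t)$] $x_n\in\cR$ for $0\le n<gN+tq$, and $H_{im}\in\cR$ whenever $|m-i|\ge g-t$.
\end{itemize}
The case $t=0$ is clear. Assume $(P_t)$ for some $t<g$.

\emph{Step 1: the next $q$ iterates.} For $\nu=0,\dots,q-1$ in turn, choose a site $(r,j)$ of weight $\nu$ and put $i=r+t$. Let $\pi$ be the exterior product of the $\xi_h$ with $r\le h\le r+g-1$ and $h\ne i$. A term of $\Omega_i$ survives multiplication by $\pi$ only if $m\ge r+g$. Then $h\ge m-g\ge r$, which forces $h=i$. So (\ref{aim}) gives
\[
\Theta_i\wedge\pi=\sum_{m=r+g}^{i+g}H_{im}\,\xi_m\wedge\xi_i\wedge\pi.
\]
Each $H_{im}$ here has $m-i\ge g-t$, and so lies in $\cR$. The sites involved are in rows $r,\dots,i+g$ and columns $j,\dots,j+g$, so their weights lie between $\nu$ and $gN+tq+\nu$. The largest weight occurs only at $(i+g,j+g)$. The entry at that site appears linearly, with coefficient $\pm\tau_{g,\nu}$, which is a unit of $\cR$. Hence $x_{gN+tq+\nu}\in\cR$.

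\emph{Step 2: the diagonal $d=g-t-1$.} Let $i$ be any row and put $r=i-t$. Choose $j$ such that the weight $\nu$ of $(r,j)$ satisfies $q\le\nu<N$, and project all vectors onto the $g$ columns $j,\dots,j+g-1$.

If $d\ge1$, let $\pi'$ be the product of the $\xi_h$ with $r\le h\le r+g-2$ and $h\ne i$. A term of $\Omega_i$ survives multiplication by $\pi'$ only if $m\ge r+g-1=i+d$ and $h\in\{r-1,i\}$. Therefore
\[
\Theta_i\wedge\pi'=\Big((-1)^g\,\xi_{i+d}\wedge\xi_{r-1}+\sum_{m=i+d}^{i+g}H_{im}\,\xi_m\wedge\xi_i\Big)\wedge\pi'.
\]
If $d=0$, so that $i=r+g-1$, we use instead
\[
a\,e\wedge\xi_{[r,i-1]}=\sum_{m=r-1}^{i+g}H_{im}\,\xi_m\wedge\xi_{[r,i-1]}.
\]
In both cases we have a scalar equation in which $H_{i,i+d}$ has the unit coefficient $\pm\tau_{g,\nu}$. All other entries of $H$ that occur lie in $\cR$, by $(P_t)$. The sites involved are in rows $r-1,\dots,i+g$. Their weights are at least $\nu-q\ge0$ and at most
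\[
\nu-p+gN+tq<gN+(t+1)q,
\]
so the entries at these sites lie in $\cR$ by Step 1. Hence $H_{i,i+d}\in\cR$, and $(P_{t+1})$ holds.

By $(P_g)$, all coefficients of (\ref{per}) belong to $\cR$, and so do $x_0,\dots,x_{2gq-1}$. The two extreme coefficients of (\ref{per}) are $\pm1$, so $x_n\in\cR$ for all $n\in\Z$. Finally $y_{n+q}-y_n=x_{n+1}-x_n$, which gives $y_n\in\cR$.
\end{proof}

\begin{remark}\label{spec}
The proof shows that the entries of $H$ lie in $\cR$. The relation (\ref{per}), and the identities in the next section, can therefore be specialised to any values of the parameters and initial data for which $\tau_{g,0}\cdots\tau_{g,N-1}\ne0$.
\end{remark}

\begin{example}\label{ex2}
For $g=2$ and $q=1$, equation (\ref{wr}) with $k=1$ reads
\[
\tau_{2,n}J^{(1)}_n=x_{n+1}x_{n+p-1}-x_{n-1}x_{n+p+1}+x_{n+2}x_{n+p}-x_nx_{n+p+2}-as_n-b_1.
\]
For the integer sequence in Example \ref{ex1}, the relation (\ref{per}) becomes
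\begin{align*}
x_{n+2}-15x_{n+1}+35x_n-8x_{n-1}+x_{n-2}&=1\qquad(n\text{ even}),\\
x_{n+2}-8x_{n+1}+16x_n-15x_{n-1}+x_{n-2}&=1\qquad(n\text{ odd}).
\end{align*}
\end{example}

\section{Floquet theory and first integrals}

\subsection{The relation with constant coefficients}

The action of $H$ on sequences with $\psi_{i+p}=z\psi_i$ is given by the $p\times p$ matrix
\[
\bH(z)=\Big(\sum_{k\in\Z}H_{i,m+kp}\,z^k\Big)_{0\le i,m<p}.
\]
Let $\mathbf 1$ be the vector of ones, and define
\[
\Delta(z)=\det\bH(z)=\sum_k\kappa_kz^k,\qquad \tilde K=\mathbf 1^{T}\adj\bH(1)\,\mathbf 1.
\]
For $n\equiv iq\pmod p$ with $0\le i<p$, let $\tilde J_n$ be the $i$th component of $\adj\bH(1)\,\mathbf 1$. Thus $\tilde J_n$ has period $p$, and its sum over a period is $\tilde K$. We write $\shi$ for the shift $n\mapsto n+1$.

\begin{theorem}\label{constthm}
The quantities $\kappa_k$ and $\tilde K$ are first integrals belonging to $\cR$. They satisfy $\kappa_{-k}=\kappa_k$, $\kappa_g=(-1)^g$, and $\kappa_k=0$ for $|k|>g$. The iterates of (\ref{rec}) obey
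\begin{equation}\label{const}
\sum_{k=-g}^{g}\kappa_k\,x_{n+kpq}=a\tilde J_n,\qquad\text{and hence}\qquad(\shi^p-1)\,\Delta(\shi^{pq})\,x_n=0.
\end{equation}
\end{theorem}

\begin{proof}
Shifting both indices of $H$ by one conjugates $\bH(z)$ by a monomial matrix, which is a permutation matrix at $z=1$. So $\Delta$ and $\tilde K$ are invariant under $\varphi^*$. Since $H$ is symmetric, $\bH(z)^T=\bH(z^{-1})$, and this gives $\kappa_{-k}=\kappa_k$.

A term in the expansion of $\Delta$ is specified by integers $m_0,\dots,m_{p-1}$ that are distinct modulo $p$ and satisfy $|m_i-i|\le g$. Its degree in $z$ is $\sum_i(m_i-i)/p$. This is at most $g$, with equality only if $m_i=i+g$ for all $i$. The coefficient of that term is $(-1)^{g(p-1)}(-1)^{gp}=(-1)^g$.

Now fix $j$ and form the vectors $\mathbf x_k=(x_{kp+m,j})_{0\le m<p}$. Let $Z$ be the shift $k\mapsto k+1$, which raises weights by $pq$. Equation (\ref{Hx}) says that $\bH(Z)\mathbf x_k=a\mathbf 1$. Applying $\adj\bH(Z)$, and noting that $Z$ fixes constant vectors, we obtain $\Delta(Z)\mathbf x_k=a\adj\bH(1)\mathbf 1$. This is the first relation in (\ref{const}), and the second follows because $\tilde J_n$ has period $p$.
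\end{proof}

Sums and products of linear recurrence sequences are again linear recurrence sequences, and $x_n=(1+\shi+\dots+\shi^{q-1})y_n$. So we have the following.

\begin{corollary}
The sequence $(y_n)$, and each sequence $(\tau_{k,n})_{n\in\Z}$, satisfies a linear recurrence whose coefficients are first integrals.
\end{corollary}

For $g=q=1$ we have $\Delta(z)=\kappa_0-z-z^{-1}$, and (\ref{const}) gives the second relation in (\ref{hwlin}) with $K=\kappa_0+1$. Summing the first relation in (\ref{const}) over a period shows that our $\tilde K$ is the one in (\ref{hwK}).

\begin{example}\label{ex3}
For the sequence in Examples \ref{ex1} and \ref{ex2},
\[
\bH(z)=\begin{pmatrix}35+z+z^{-1}&-15-8z^{-1}\\ -15-8z&16+z+z^{-1}\end{pmatrix}.
\]
Hence $\Delta(z)=z^2-69z+273-69z^{-1}+z^{-2}$, $\tilde J_0=41$, $\tilde J_1=60$ and $\tilde K=101$. The homogeneous relation is
\[
x_{n+10}-70(x_{n+8}-x_{n+2})+342(x_{n+6}-x_{n+4})-x_n=0.
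\]
\end{example}

\subsection{The conserved determinant}

For the rest of this section we take $q=1$, so that $x_{i,j}=x_{i+jp}$. Define $w_k$ for every $k\in\Z$ by
\begin{equation}\label{wall}
w_k=\sum_{h\le i<m}H_{hm}\big(x_mx_{h+kp}-x_hx_{m+kp}\big)-a(u_{i+kp}-u_i).
\end{equation}
By (\ref{Hx}) and Lagrange's identity applied to columns $0$ and $k$, the right-hand side is independent of $i$. So $w_k$ is a first integral, and by (\ref{wr}) it has its previous meaning when $1\le k\le g$. Since $H$ is periodic, the same expression formed from columns $k$ and $l$ equals $w_{l-k}$. In particular $w_{-k}=-w_k$, and the identity $\Omega_i=\Theta_i$ now holds on any number of consecutive columns.

\begin{theorem}\label{muthm}
Let $q=1$. The $w_k$ are determined by $w_k=(-1)^{k-1}b_k$ for $1\le k\le g$, together with $w_{-k}=-w_k$ and
\begin{equation}\label{wrec}
\sum_{k=-g}^{g}\kappa_k\,w_{l+k}=-l\,a^2\tilde K\qquad(l\in\Z).
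\end{equation}
With $v_k=w_{k+1}-2w_k+w_{k-1}$, for all $n$ we have
\begin{equation}\label{pf}
\tau_{2g+1,n}=(-1)^{g(g-1)/2}\,a\,\Pf\,(v_{l-k})_{0\le k,l<2g}.
\end{equation}
\end{theorem}

\begin{proof}
Use (\ref{wall}) to calculate $\sum_k\kappa_k(w_{l+k+1}-w_{l+k})$. The bilinear terms cancel by the homogeneous relation in (\ref{const}). What remains is
\[
-a\sum_k\kappa_k\,s_{i+(l+k)p}=-a^2\tilde K,
\]
by the inhomogeneous relation summed over a period. The left-hand side of (\ref{wrec}) vanishes at $l=0$, because $\kappa_k$ is even in $k$ and $w_k$ is odd. This proves (\ref{wrec}).

To prove (\ref{pf}), form the vectors $\xi_m$, $\eta_m$ and $e$ from the $2g+1$ columns $0,\dots,2g$, and put $i=n+g$. We can write $\Omega_i=\sum_{m=i+1}^{i+g}\xi_m\wedge\lambda_m$, where $\lambda_m$ is $(-1)^g\xi_{m-g}$ plus a combination of $\xi_{m-g+1},\dots,\xi_i$. By this triangularity,
\[
\frac{\Omega_i^{\,g}}{g!}=\bigwedge_{m=i+1}^{i+g}(\xi_m\wedge\lambda_m)=\bigwedge_{m=i+1}^{i+g}(\xi_{m-g}\wedge\xi_m)=(-1)^{g(g-1)/2}\,\xi_{[n+1,n+2g]}.
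\]
By (\ref{Hx}), $\xi_n\equiv(-1)^gae$ modulo $\xi_{n+1},\dots,\xi_{n+2g}$. Also $\Omega_i=W+a\,e\wedge\eta_i$, where $W=\sum_{k<l}w_{l-k}\,e_k\wedge e_l$. Therefore
\[
\xi_{[n,n+2g]}=(-1)^{g+g(g-1)/2}\,a\;e\wedge\frac{W^g}{g!}.
\]
The coefficient of $e_0\wedge\dots\wedge e_{2g}$ on the left is $\tau_{2g+1,n}$. On the right, apply the linear map
\[
(c_0,\dots,c_{2g})\mapsto(c_0,\,c_1-c_0,\,\dots,\,c_{2g}-c_{2g-1}).
\]
It has determinant $1$ and sends $e$ to $e_0$. For $k,l\ge1$ it replaces the entry $w_{l-k}$ of $W$ by $-v_{l-k}$. The coefficient in $e\wedge W^g/g!$ is thus $(-1)^g\Pf(v_{l-k})$, and (\ref{pf}) follows.
\end{proof}

\begin{corollary}\label{conj}
For the recurrence (\ref{pure}),
\[
\tau_{2g+1,n}=a^{2g+1}\tilde K^{g}.
\]
In particular, $\mu=a^3\tilde K$ holds for (\ref{hwrec}) for every $p$.
\end{corollary}

\begin{proof}
Here $w_k=0$ for $|k|\le g$, and (\ref{wrec}) with $l=1$ gives $w_{g+1}=(-1)^{g-1}a^2\tilde K$. So $v_k=0$ for $|k|<g$, and $v_g=w_{g+1}$. The matrix in (\ref{pf}) has the block form $\left(\begin{smallmatrix}0&A\\-A^T&0\end{smallmatrix}\right)$, where $A$ is triangular with $v_g$ on the diagonal. Its Pfaffian is $(-1)^{g(g-1)/2}v_g^{\,g}$, and $v_g^{\,g}=(a^2\tilde K)^g$.
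\end{proof}

For $g=1$ and arbitrary $b_1$, Theorem \ref{muthm} gives $\mu=a^3\tilde K+ab_1(\kappa_0-2)$. For the sequence in Example \ref{ex3}, the corollary gives $\tau_{5,n}=101^2$.

\subsection{Minimality}

Finally, we show that for $q=1$ the generic orbit is the general solution of the general equation (\ref{per}), and that the homogeneous relation in (\ref{const}) cannot be shortened.

\begin{proposition}\label{minimal}
Let $q=1$, and keep the parameters as indeterminates. Then $a$, the terms $x_0,\dots,x_{2g-1}$ and the $gp$ quantities $J^{(d)}_n$ with $0\le d<g$, $0\le n<p$ are algebraically independent over $\Q$. The sequence $(x_n)$ satisfies no non-trivial homogeneous linear relation with constant coefficients of order less than $(2g+1)p$.
\end{proposition}

\begin{proof}
By (\ref{per}) and (\ref{wr}), all $x_n$ and all $b_k$ are polynomials in the listed elements. These elements therefore generate $\F$. Their number is $1+2g+gp$, which is the transcendence degree of $\F$, so they are independent.

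A shorter relation would make the Hankel determinant $\det(x_{i+m})$ of size $(2g+1)p$ vanish. By independence, it suffices to find one complex solution of one equation of the form (\ref{per}) for which this determinant is non-zero. Choose real numbers $1<\zeta_1<\dots<\zeta_g$, and put
\[
f(\zeta)=\prod_{k=1}^g(\zeta_k+\zeta_k^{-1}-\zeta-\zeta^{-1}),\qquad H=f(\shi)+\varepsilon E,
\]
where $E$ is diagonal, with $E_{nn}=1$ if $p\mid n$ and $E_{nn}=0$ otherwise. Let
\[
\psi_n(z)=\sum_{\zeta^p=z}\frac{\zeta^n}{f(\zeta)},\qquad G(z)=\psi_0(z).
\]
Then $(H\psi(z))_n$ equals $(p+\varepsilon G(z))z^{n/p}$ if $p\mid n$, and is zero otherwise.

The rational function $G$ has poles at the $2g$ distinct points $\zeta_k^{\pm p}$, and is finite at $z=1$. For small $\varepsilon\ne0$, the equation $p+\varepsilon G(z)=0$ has a root near each of these poles. Call these roots $z_1,\dots,z_{2g}$. The sequence
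\[
x_n=1-\frac{\varepsilon\,\psi_n(1)}{p+\varepsilon G(1)}+\sum_{k=1}^{2g}\psi_n(z_k)
\]
satisfies (\ref{per}) with $a=f(1)$. For small $\varepsilon\neq 0$ it is a combination of $(2g+1)p$ distinct exponentials $\zeta^n$ with non-zero coefficients. Its Hankel determinant is the product of these coefficients and the square of a Vandermonde determinant, so it is non-zero.
\end{proof}

\section{Conclusions}

The recurrences of Hone and Ward are the second order case of a general correspondence. An inhomogeneous self-adjoint equation of any even order, with periodic coefficients and prescribed Wronskians, is equivalent to the nonlinear recurrence (\ref{rec}). The Laurent property and both kinds of linear relation hold in every rank. For $q=1$ the same is true of the identity that was conjectured in rank one.

We have not settled the following questions. The proof of Theorem \ref{laurent} does not use LP algebras, and we do not know whether the exchange relations of section 2 always arise from a periodic LP seed. We also do not know whether, for $q=1$, the Laurent polynomials $\tau_{k,n}$ with $k\le g$ have non-negative coefficients in every rank. Finally, the question raised in \cite{hw} about natural Poisson structures can now be asked for the whole hierarchy.

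\begin{thebibliography}{99}

\bibitem{ach} J. Alman, C. Cuenca and J. Huang, Laurent phenomenon sequences, \emph{J. Algebraic Combin.} 43 (2016) 589--633.

\bibitem{assem} I. Assem, C. Reutenauer and D. Smith, Friezes, \emph{Adv. Math.} 225 (2010) 3134--3165.

\bibitem{co} C. H. Conley and V. Ovsienko, Lagrangian configurations and symplectic cross-ratios, \emph{Math. Ann.} 375 (2019) 1105--1145.

\bibitem{dt} D. K. Demskoi and D. T. Tran, Darboux integrability of determinant and equations for principal minors, \emph{Nonlinearity} 29 (2016) 1973--1991.

\bibitem{dk} P. Di Francesco and R. Kedem, Q-systems, heaps, paths and cluster positivity, \emph{Comm. Math. Phys.} 293 (2010) 727--802.

\bibitem{fz} S. Fomin and A. Zelevinsky, The Laurent phenomenon, \emph{Adv. Appl. Math.} 28 (2002) 119--144.

\bibitem{fordyhone} A. P. Fordy and A. N. W. Hone, Discrete integrable systems and Poisson algebras from cluster maps, \emph{Comm. Math. Phys.} 325 (2014) 527--584.

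\bibitem{fordymarsh} A. P. Fordy and B. R. Marsh, Cluster mutation-periodic quivers and associated Laurent sequences, \emph{J. Algebraic Combin.} 34 (2011) 19--66.

\bibitem{gale} D. Gale, The strange and surprising saga of the Somos sequences, \emph{Math. Intelligencer} 13, no.~1 (1991) 40--42.

\bibitem{hab} I. T. Habibullin, Discrete Toda field equations, arXiv:nlin/0503055.

\bibitem{hh} P. Heideman and E. Hogan, A new family of Somos-like recurrences, \emph{Electron. J. Combin.} 15 (2008) R54.

\bibitem{hp} A. N. W. Hone and J. Pallister, Linear relations for Laurent polynomials and lattice equations, \emph{Nonlinearity} 33 (2020) 5961--5996.

\bibitem{hw} A. N. W. Hone and C. Ward, A family of linearisable recurrences with the Laurent property, \emph{Bull. Lond. Math. Soc.} 46 (2014) 503--516; arXiv:1308.0200.

\bibitem{hw2} A. N. W. Hone and C. Ward, On the general solution of the Heideman--Hogan family of recurrences, arXiv:1610.07199.

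\bibitem{kkmt} R. Kamiya, M. Kanki, T. Mase and T. Tokihiro, A two-dimensional lattice equation as an extension of the Heideman--Hogan recurrence, \emph{J. Phys. A} 51 (2018) 125203.

\bibitem{keller} B. Keller and S. Scherotzke, Linear recurrence relations for cluster variables of affine quivers, \emph{Adv. Math.} 228 (2011) 1842--1862.

\bibitem{lp} T. Lam and P. Pylyavskyy, Laurent phenomenon algebras, \emph{Camb. J. Math.} 4 (2016) 121--162.

\bibitem{pyl} P. Pylyavskyy, Zamolodchikov integrability via rings of invariants, arXiv:1506.05378.

\bibitem{smirnov} S. V. Smirnov, Darboux integrability of discrete two-dimensional Toda lattices, \emph{Theoret. Math. Phys.} 182 (2015) 189--210.

\end{thebibliography}

\end{document}
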